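# Exact complexity of transfer systems for three families of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity $\mathfrak c(G)$ of a finite group is the largest size of a minimal generating set of a $G$-transfer system. We determine it for all cyclic groups of square-free order, all elementary abelian groups, and all cyclic groups whose order has two prime divisors. This proves the three conjectured formulas of Adamyk, Balchin, Barrero, Scheirer, Wisdom and Zapata Castro. For the first two families we also classify the extremal transfer systems in rank at least three.

## 1. Introduction

Let $G$ be a finite abelian group. A *transfer system* is a reflexive and transitive relation $\to$ on the subgroups of $G$ that refines inclusion and is closed under restriction: if $A\to B$ and $C\le B$, then $A\cap C\to C$. The set $\mathrm{Tr}(G)$ of transfer systems classifies $N_\infty$ operads for $G$ up to homotopy.

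An *arrow* is a pair $(A,B)$ of subgroups with $A<B$. A set $S$ of arrows generates a transfer system $\langle S\rangle$. By [1, Corollary 2.14], all inclusion-minimal generating sets of a transfer system $\mathsf T$ have the same size $\mathfrak m(\mathsf T)$. The *complexity* of $G$ is $\mathfrak c(G)=\max_{\mathsf T}\mathfrak m(\mathsf T)$.

### Previous results

* For $C_{p_1\cdots p_n}$, with the $p_i$ distinct primes, Luo and Rognerud [2] gave a lower bound. Adamyk et al. [1, Theorem C] gave a bound that is larger for even $n\ge 8$. They conjectured that it is exact, and asked whether every extremal transfer system has a symmetric generating set.
* For $C_{p_1^np_2^m}$ with $n\ge m\ge1$, the case $m=1$ is [1, Theorem D]: the complexity is $\lfloor 3n/2\rfloor+1$. For $m\ge2$, [1] gives lower bounds and conjectures that they are exact (Conjectures 7.5 and 7.12).
* For $(C_p)^n$, a formula is conjectured in [1, §8.2].

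Since then, Balchin and Spitz [3] have related complexity to formal concept analysis and given bounds on $|\mathrm{Tr}(G)|$. Chakravarthy and Ghosh [4] have computed the complexity of the dihedral groups of order $2p^n$ for odd $p$. To my knowledge, the three conjectures above have remained open.

### New results

We prove all three conjectures. Let $\operatorname{rk}A$ be the number of prime factors of $|A|$, counted with multiplicity, and put
$$\Lambda_j=\{(A,B): A<B,\ \operatorname{rk}A+\operatorname{rk}B=j\}.$$

For the first theorem, let $G=C_{p_1\cdots p_n}$ and $q=1$, or let $G=(C_p)^n$ and $q=p$. Put $[j]=1+q+\dots+q^{j-1}$ and $[j]!=[1]\cdots[j]$. Define
$$f(d)=\frac{[n]!}{[\lfloor d/2\rfloor]!\,[\lceil d/2\rceil]!\,[n-d]!},\qquad E=\sum_{\substack{0\le d<n\\ d\text{ even}}}f(d),\qquad O=\sum_{\substack{0\le d<n\\ d\text{ odd}}}f(d).$$
Call $n$ *exceptional* if $n\in\{2,4\}$, or if $n=6$ and $q=1$.

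**Theorem 1.** *Let $G$ be $C_{p_1\cdots p_n}$ or $(C_p)^n$, with $n\ge1$.*

1. *If $n$ is not exceptional, then $\mathfrak c(G)=E$. The only transfer system attaining this value is $\langle\Lambda_n\rangle$.*
2. *If $n$ is exceptional, then $\mathfrak c(G)=O$. If also $n\neq2$, exactly two transfer systems attain this value, namely $\langle\Lambda_{n-1}\rangle$ and $\langle\Lambda_{n+1}\rangle$.*

Thus the inequality in [1, Theorem C] is an equality, and the symmetry question has a positive answer for $n\ge3$.

**Theorem 2.** *For distinct primes $p_1,p_2$ and $n\ge m\ge1$,*
$$\mathfrak c(C_{p_1^np_2^m})=\begin{cases}
\binom{m+3}{3}+\frac{n-m-1}{2}\binom{m+2}{2}& \text{if } n+m\text{ is odd},\\[3pt]
3n+1&\text{if } m=2\text{ and } n\text{ is even},\\[3pt]
\binom{m+3}{3}-\left\lfloor\frac{(m+2)^2}{4}\right\rfloor+\frac{n-m}{2}\binom{m+2}{2}&\text{otherwise}.
\end{cases}$$

The lower bounds in both theorems come from the constructions of [1, 2]. The upper bounds and the classification of extremal systems are new.

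Finally, we use a theorem of Noel, Scott and Sudakov to show that the bound $|\mathrm{Tr}(G)|\ge2^{\mathfrak c(G)}$ of [2] has the asymptotically correct exponent in the square-free case.

**Theorem 3.** *For $G=C_{p_1\cdots p_n}$, as $n\to\infty$,*
$$\log_2|\mathrm{Tr}(G)|\sim\mathfrak c(G)\sim\frac{3^{n+1/2}}{2\sqrt{\pi n}}.$$

## 2. Conflict-free sets

Order the arrows componentwise. Two distinct comparable arrows $(A,B)\le(C,D)$ *conflict* if $B\not\le C$. Incomparable arrows do not conflict.

Conflict-free sets of arrows are the *elevating sets* of Luo and Rognerud. They proved that $S\mapsto\langle S\rangle$ is a bijection from conflict-free sets to transfer systems [2, Theorem 1.5 and the paragraph after it].

**Lemma 4.** *If $S$ is conflict-free, then $\mathfrak m(\langle S\rangle)=|S|$. Hence $\mathfrak c(G)$ is the largest size of a conflict-free set, and the extremal transfer systems correspond bijectively to the largest conflict-free sets.*

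*Proof.* Suppose that $(A,B)\in S$ is generated by the other members of $S$. By Rubin's description of generation (see [1, §2.1]), it is a composite of non-identity restrictions of those members. The last factor is $(C\cap B,B)$ for some other $(C,D)\in S$ with $B\le D$ and $B\not\le C$. Since $A\le C\cap B$, the two arrows conflict, a contradiction. So $S$ is a minimal generating set. ∎

Each $\Lambda_j$ is conflict-free, because distinct comparable arrows have different rank sums.

## 3. Proof of Theorem 1

Identify subgroups with subsets of $\{e_1,\dots,e_n\}$, or with subspaces of the vector space over $\mathbb F_p$ with this basis. In the first case the "span" of a set is the set itself. Let $\Gamma$ be $S_n$ or $\mathrm{GL}_n(\mathbb F_p)$, respectively.

The *type* of $(A,B)$ is $(\operatorname{rk}A,\operatorname{rk}B)$. The types form the poset $P=\{(x,y):0\le x<y\le n\}$, ordered componentwise. The group $\Gamma$ preserves conflicts and acts transitively on the arrows of each type. The number of arrows of type $(x,y)$ is
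$$w(x,y)=\frac{[n]!}{[x]!\,[y-x]!\,[n-y]!}.$$
The *weight* $w(\mathcal A)$ of a set $\mathcal A$ of types is the sum of these numbers over $\mathcal A$.

### Step 1: reduction to antichains of types

This step combines Lubell's averaging argument [6] with the decomposition underlying Stanley's chain polytope [7]. The key is to choose the representatives
$$z(x,y)=\big(\operatorname{span}(e_1,\dots,e_x),\ \operatorname{span}(e_1,\dots,e_{y-1},e_n)\big).$$
The element $e_n$ lies in every target and in no source. So $z(\tau)$ and $z(\tau')$ conflict whenever $\tau<\tau'$ in $P$.

Let $S$ be conflict-free, and let $\rho(\tau)$ be the proportion of arrows of type $\tau$ that lie in $S$. For a chain $\mathcal C\subseteq P$ and $g\in\Gamma$, at most one of the arrows $gz(\tau)$ with $\tau\in\mathcal C$ lies in $S$. Averaging over $g$ gives
$$\sum_{\tau\in\mathcal C}\rho(\tau)\le1.$$

Let $F(\tau)$ be the largest sum of $\rho$ along a chain with top element $\tau$, and put
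$$I_\tau=(F(\tau)-\rho(\tau),\,F(\tau)]\subseteq(0,1].$$
If $\tau<\tau'$, then $F(\tau)\le F(\tau')-\rho(\tau')$, so $I_\tau$ and $I_{\tau'}$ are disjoint. Hence each $\mathcal A_\theta=\{\tau:\theta\in I_\tau\}$ is an antichain, and
$$\rho=\int_0^1\mathbf 1_{\mathcal A_\theta}\,d\theta,\qquad |S|=\int_0^1w(\mathcal A_\theta)\,d\theta.\tag{1}$$

### Step 2: the heaviest antichains

Encode the type $(x,y)$ by $(i,j)=(x,n-y)$, and put $d=i+j\le n-1$. Two types are incomparable exactly when $(i-i')(j-j')>0$. So the values of $d$ in an antichain differ pairwise by at least $2$. Also $w\le f(d)$, with equality exactly when $|i-j|\le1$.

The ratio
$$R(d)=\frac{f(d+1)}{f(d)}=\frac{[n-d]}{[\lfloor d/2\rfloor+1]}$$
is strictly decreasing in $d$.

Let $D\subseteq\{0,\dots,n-1\}$ maximize $\sum_{d\in D}f(d)$ among sets containing no two consecutive integers. Suppose successive members $d<d'$ of $D$ satisfy $d'-d\ge3$. We could then replace $d$ by $d+1$, or $d'$ by $d'-1$. Maximality gives $R(d)\le1\le R(d'-1)$, a contradiction. So all gaps equal $2$, and by maximality $D$ is a whole parity class.

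Every antichain therefore has weight at most $\max(E,O)$. Equality forces the values of $d$ to form a parity class, with $|i-j|\le1$ throughout.

For the even class, this gives the types of $\Lambda_n$, of weight $E$. For the odd class, successive types satisfy $(i',j')=(i+1,j+1)$, so $i-j$ is constant. This gives the types of $\Lambda_{n-1}$ or those of $\Lambda_{n+1}$, each of weight $O$.

### Step 3: comparing $E$ and $O$

We claim that $O>E$ if $n$ is exceptional, and $E>O$ otherwise. The small cases are as follows.

| Case | $E$ | $O$ |
|---|---|---|
| $n=1$ | $1$ | $0$ |
| $n=2$ | $1$ | $[2]$ |
| $n=4$ | $1+[4][3]$ | $[4]+[4][3]$ |
| $n=6,\ q=1$ | $121$ | $126$ |

For $q=1$, and for odd $n\ge3$ or even $n\ge8$, [1, Lemma 5.7] states that $\sum_{i=0}^{\lfloor(n-1)/2\rfloor}f(2i+1)<E$. The left side is at least $O$.

Now let $q\ge2$, with $n=3$ or $n\ge5$, and put $k=\lfloor n/3\rfloor$. Define $\Delta$ as follows, evaluating it with the formula for $R$.

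* If $n=3k$, then
$$\Delta:=\sum_{d=2k-1}^{2k+1}(-1)^df(d)=f(2k)\Big(1-\frac{2[k]}{[k+1]}\Big).$$
* If $n=3k+1$, then $f(2k)=f(2k+1)$, and
$$\Delta:=\sum_{d=2k-1}^{2k+3}(-1)^df(d)=f(2k+2)\Big(1-\frac{[k+1]+[k-1]}{[k+2]}\Big).$$
* If $n=3k+2$, then $f(2k+1)=f(2k+2)$, and
$$\Delta:=\sum_{d=2k-1}^{2k+3}(-1)^df(d)=f(2k)\Big(1-\frac{[k]}{[k+3]}-\frac{[k]}{[k+1]}\Big).$$

In each case $\Delta>0$, since $[j+1]>2[j]$. All even indices occurring in $\Delta$ are less than $n$.

We have $R(d)>1$ for $d\le2k-1$ and $R(d)<1$ for $d\ge2k+2$. Pair each odd index below the range of $\Delta$ with its successor. Pair each odd index above that range, and less than $n$, with its predecessor. In each pair the even term is larger, so $E-O\ge\Delta>0$.

### Step 4: conclusion

By (1), Step 2 and Lemma 4, $\mathfrak c(G)=\max(E,O)$. If $S$ has this size, then $\mathcal A_\theta$ is a heaviest antichain for almost every $\theta$.

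If $n$ is not exceptional, the heaviest antichain is unique, so (1) gives $S=\Lambda_n$.

If $n$ is exceptional, then $\rho$ equals some constant $\lambda$ on the types of $\Lambda_{n-1}$, equals $1-\lambda$ on those of $\Lambda_{n+1}$, and vanishes elsewhere. For $n\ge3$, every arrow of type $(0,n-1)$ conflicts with every arrow of type $(1,n)$. Hence $\lambda\in\{0,1\}$. ∎

## 4. Proof of Theorem 2

We divide a conflict-free set among blocks and bound each block separately. This settles the case where $n+m$ is odd. When $n+m$ is even, we show that neighbouring blocks cannot all attain their bounds.

### 4.1 Hooks and lower bounds

The subgroup lattice is $\{0,\dots,n\}\times\{0,\dots,m\}$. Write the arrow from $(a,x)$ to $(b,y)$ as $(a,b\,|\,x,y)$, or as $s|t$ with $s=(a,b)$ and $t=(x,y)$. For single digits we abbreviate this to $ab|xy$.

Intervals $(a,b)$ are ordered componentwise. An interval is *proper* if $a<b$, and is an *edge* if $b=a+1$. A proper interval has *first edge* $(a,a+1)$ and *last edge* $(b-1,b)$. Two intervals *overlap* if they contain a common edge. In these terms:

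> Distinct arrows $s|t$ and $s'|t'$ conflict if and only if they are comparable and, in addition, $s$ overlaps $s'$ or $t$ overlaps $t'$.

An arrow $s|t$ is *horizontal* if only $s$ is proper, and *vertical* if only $t$ is proper.

For $1\le k\le n$ with $k\equiv n\pmod2$, put $u=(n-k)/2$. The *hook* $H_k$, with *ends* $u$ and $u+k$, is the chain
$$(u,u+1)<(u,u+2)<\dots<(u,u+k)<(u+1,u+k)<\dots<(u+k-1,u+k).$$
It has $2k-1$ members, and consecutive members overlap. Its only edges are its first and last members, which coincide if $k=1$.

The hooks partition the proper intervals. Each point of $\{0,\dots,n\}$ is an end of exactly one hook, except for the midpoint of $H_2$ when $n$ is even. We define hooks $H_l$ on the vertical axis in the same way, using $m$.

Adjoining $(u,u)$ and $(u+k,u+k)$ to $H_k$ gives a chain $\bar H_k$ on which $a+b$ runs through $n-k,\dots,n+k$. For even $n$, also put $\bar H_0=\{(n/2,n/2)\}$. These chains form the standard symmetric chain decomposition of the poset of intervals. Put
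$$M=M(n,m)=\sum_{k,l}\big(2\min(k,l)+1\big),$$
where the sum is over $0\le k\le n$ and $0\le l\le m$ with $k\equiv n$ and $l\equiv m\pmod 2$.

The function $M$ is symmetric, with $M(0,0)=M(1,0)=1$ and $M(1,1)=3$. It satisfies
$$M(n+2,m)=M(n,m)+\tbinom{m+2}{2}\quad(n+2\ge m),$$
$$M(m,m)=M(m-2,m-2)+m^2+m+1.$$
By induction, the three values in Theorem 2 are, respectively,
$$M,\qquad M-1,\qquad M-\lfloor m/2\rfloor-1.\tag{2}$$

The product $\bar H_k\times\bar H_l$ has $2\min(k,l)+1$ elements with $a+b+x+y=n+m$. It has the same number with sum $n+m-1$, except that there is one fewer when $k=l$. An element with odd sum is never an identity. Therefore:

* If $n+m$ is odd, then $|\Lambda_{n+m}|=M$.
* If $n+m$ is even, then $|\Lambda_{n+m-1}|=M-\lfloor m/2\rfloor-1$.
* If $m=2$ and $n$ is even, then $|\Lambda_{n+2}|=M-3$. By [1, Lemma 7.4], there is a minimal generating set with two more elements than $\Lambda_{n+2}$.

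So the numbers (2) are lower bounds. For the upper bounds, fix a conflict-free set $S$, and let $\chi$ be its indicator function.

### 4.2 Blocks and their bounds

The *block* $(k,l)$ is $H_k\times H_l$. Its *columns* are the sets $\{s\}\times H_l$, and its *rows* are the sets $H_k\times\{t\}$. Each row and each column contains at most one member of $S$. Put $c(s,l)=|S\cap(\{s\}\times H_l)|$.

Since consecutive members of a hook overlap, we have the following monotonicity property.

> **(Mon)** If $s<s'$ are consecutive in $H_k$, and $s|t,\ s'|t'\in S$ with $t,t'\in H_l$, then $t>t'$.

We now distribute the horizontal and vertical arrows of $S$ among the blocks. Let $e$ be a horizontal edge, and let the vertical hook $H_l$ have ends $u$ and $u+l$. Among the horizontal arrows of $S$, let

* $\alpha$ count those at height $u$ with last edge $e$;
* $\gamma$ count those at height $u+l$ with first edge $e$;
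* when $l=2$, $\beta$ count those at height $u+1$ with first edge $e$, and $\beta'$ those at height $u+1$ with last edge $e$.

Put $\beta=\beta'=0$ if $l\ne2$, and define
$$h(e,l)=\alpha+\gamma+\tfrac12(\beta+\beta').$$
The arrows counted here are *charged* to the block $(k,l)$ with $e\in H_k$. Those counted by $\alpha$ or $\gamma$ are *outer* charges. For a vertical edge $g$, define $v(k,g)$ in the same way with the axes exchanged. Set
$$\mu(k,l)=|S\cap(H_k\times H_l)|+\sum_{e\in H_k}h(e,l)+\sum_{g\in H_l}v(k,g),$$
where $e$ and $g$ always range over edges. Every arrow of $S$ has total weight one, so
$$|S|=\sum_{k,l\ge1}\mu(k,l).$$

Two operations preserve conflicts and the charging rule. They are *reflection*,
$$(a,b\,|\,x,y)\mapsto(n-b,n-a\,|\,m-y,m-x),$$
and *transposition*, $s|t\mapsto t|s$. The lemmas below do not use $n\ge m$, so we may apply both operations freely.

Consider the possible arrows counted by $\alpha$, followed by the column $\{e\}\times H_l$, followed by the possible arrows counted by $\gamma$. They form a chain whose horizontal intervals all contain $e$. Hence
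$$\alpha+c(e,l)+\gamma\le1.\tag{3}$$
For $l=2$, the same argument gives
$$\alpha+\chi(e|(u,u+1))+\beta\le1,\qquad \beta'+\chi(e|(u+1,u+2))+\gamma\le1.$$
Adding these two inequalities to (3), we obtain
$$2h(e,2)+2c(e,2)\le3+\chi(e|(u,u+2)).\tag{4}$$
In particular, $h(e,l)\le1$ for $l\ne2$, and $h(e,2)\le\frac32$. The transposed statements hold for $v$.

Put $h(s,l)=0$ when $s$ is not an edge. Then
$$\mu(k,l)=\sum_{s\in H_k}\big(c(s,l)+h(s,l)\big)+\sum_{g\in H_l}v(k,g).\tag{5}$$
If $l\ne2$, each summand of the first sum is $0$ or $1$.

**Lemma 5.** *Put $B(k,l)=2\min(k,l)+1+\mathbf 1_{k=2}+\mathbf 1_{l=2}$ and $\delta(k,l)=B(k,l)-\mu(k,l)$. Then $\delta(k,l)\ge0$ for every block, and $\delta(1,1)\ge1$.*

*Proof.* By transposition, assume $k\le l$.

If $l\ne2$, then (5) gives $\mu\le(2k-1)+2$ for $k\ne2$, and $\mu\le3+3$ for $k=2$. Since $H_1$ has only one edge, it also gives $\mu(1,1)\le2$.

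If $(k,l)=(1,2)$, use the transpose of (5). The two edge rows, with their charges, contribute at most $2$. The remainder is $\chi(e|(u,u+2))+h(e,2)$, which is at most $2$ by (4).

If $k=l=2$, translate so that both hooks have ends $0$ and $2$. Let $\sigma,X,Y,Z$ count the members of $S$ in the block of the forms $e|g$, $e|02$, $02|g$ and $02|02$, respectively. The four instances of (4) and its transpose give
$$\sum_e h(e,2)\le3-\sigma-\tfrac X2,\qquad \sum_g v(2,g)\le3-\sigma-\tfrac Y2.$$
Also $X+Z\le1$ and $Y+Z\le1$. Thus
$$\mu(2,2)\le6-\sigma+\tfrac12(X+Z)+\tfrac12(Y+Z)\le7.\qquad∎$$

We record the equality case of the last computation. If $\delta(2,2)=0$, then
$$X+Z=Y+Z=1,\qquad\sum_{e\in H_2} h(e,2)=3-\tfrac X2,\qquad\sum_{g\in H_2} v(2,g)=3-\tfrac Y2.\tag{6}$$

The indicator terms in $B$ account for the terms of $M$ in which exactly one of $k,l$ is zero. Consequently,
$$|S|=M-\mathbf 1_{n,m\text{ both even}}-\sum_{k,l\ge1}\delta(k,l).\tag{7}$$
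By (2) and Lemma 5, this proves Theorem 2 when $n+m$ is odd or $m\le2$. It remains to prove that
$$\sum_{k,l\ge 1}\delta(k,l)\ge\lceil m/2\rceil\qquad\text{when } n\equiv m \!\!\pmod 2\text{ and } n\ge m\ge3.\tag{8}$$

### 4.3 Blocks that attain their bounds

Assume $n\equiv m\pmod 2$. In this subsection, translate both axes so that $H_T$ has ends $0$ and $T$. Arrows of $S$ may have coordinates outside $[0,T]$. Reflection becomes
$$(a,b\,|\,x,y)\mapsto(T-b,T-a\,|\,T-y,T-x).$$

**Lemma 6.** *Let $T\ge2$ and $\delta(T,T)=0$. If $T=2$, assume also that $\delta(2,j)=0$ for every vertical hook $H_j$. Then $S$ contains*
$$(0,b\,|\,T-b,T)\quad\text{and}\quad(T-b,T\,|\,0,b)\qquad(2\le b\le T),\tag{9}$$
*and the four arrows*
$$(0,0\,|\,T-1,T),\quad(T,T\,|\,0,1),\quad(T-1,T\,|\,0,0),\quad(0,1\,|\,T,T).\tag{10}$$

*Proof.* We first show that (9) holds and that each of the four edges of the two hooks has an outer charge in this block.

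Suppose $T\ge3$. Every summand in (5) and in its transpose equals $1$. So all four edges have outer charges. By (3) and its transpose, the edge columns and edge rows miss $S$. Each of the other $2T-3$ columns meets $S$ in one of the other $2T-3$ rows. Now (Mon) forces (9).

Suppose $T=2$. The sum of $v(2,g)$ over *all* vertical edges $g$ is an integer, because it counts the vertical arrows of $S$ at horizontal positions $0,1,2$. For $j>2$, the assumption $\delta(2,j)=0$ and (5) give $\sum_{g\in H_j}v(2,g)=3$. By (6), $Y$ is therefore even. So $Y=0$, $Z=1$ and $X=0$, which proves (9). By (6), the four values of $h$ and $v$ in this block all equal $\frac32$. Each therefore includes an outer charge.

In either case, the outer charge of the vertical edge $(T-1,T)$ is $(0,0\,|\,x,T)$ or $(T,T\,|\,T-1,y)$. The second conflicts with $(0,2\,|\,T-2,T)\in S$. So does the first, unless $x=T-1$. This gives the first arrow in (10). The same argument, reflected and transposed, gives the other three. ∎

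In the next three lemmas, $l\ge1$ and $T=l+2\le\min(n,m)$. Thus $H_l$ has ends $1$ and $T-1$.

**Lemma 7.** *Suppose that:*

1. *$\delta(l,T)<1$;*
2. *no horizontal arrow is charged to $(l,T)$;*
3. *$S$ contains no arrow $(1,T-1)|t$ with $t\in H_T\setminus\{(0,T)\}$.*

*Then there are integers $T-1\ge x_1>x_2>\dots>x_{T-1}=0$ such that $(1,b\,|\,x_b,T)\in S$ for $1\le b\le T-1$.*

*Proof.* By (5) and the first two hypotheses, every column of $(l,T)$ meets $S$. The third hypothesis gives $(1,T-1\,|\,0,T)\in S$. Then (Mon) gives the required $x_2>\dots>x_{T-1}=0$.

Let $g=(T-1,T)$. By (5) and the first hypothesis, $v(l,g)>0$ if $l\ne2$, and $v(l,g)>\frac12$ if $l=2$. In both cases $v(l,g)\ge1$.

Every vertical arrow $(a,a\,|\,T-1,y)$ with $a\ge2$ conflicts with $(1,2\,|\,x_2,T)$. So the terms $\gamma$ and $\beta$ of $v(l,g)$ vanish. Since $\beta'\le1$, we must have $\alpha=1$. Thus $S$ contains a vertical arrow $(1,1\,|\,x_1,T)$. It conflicts with $(1,2\,|\,x_2,T)$ unless $x_1>x_2$. ∎

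**Lemma 8.** *Let $l\ge2$ and $\delta(l,l)=\delta(l,T)=\delta(T,l)=0$. If $l=2$, assume also that $\delta(2,j)=0$ for all $j$. Then $\delta(T,T)\ge3$.*

*Proof.* We use the following observation twice. If $e$ is an edge and $e|(y,y)\in S$ with $0<y<T$, then $h(e,T)=0$. Indeed, $e|(y,y)$ conflicts with every arrow that could be counted by $h(e,T)$.

Apply Lemma 6 to the block $(l,l)$. In the present coordinates, $S$ contains
$$(1,T-1\,|\,1,T-1)\quad\text{and}\quad(1,1\,|\,T-2,T-1).$$
For each edge $e\in H_l$, it also contains an arrow $e|(y,y)$ with $y\in\{1,T-1\}$. The observation gives hypothesis 2 of Lemma 7. Hypothesis 3 holds because $(0,T)$ is the only member of $H_T$ that is incomparable with $(1,T-1)$.

Lemma 7 now gives $(1,1\,|\,x_1,T)\in S$ with $x_1\in\{T-2,T-1\}$. The value $T-2$ would conflict with $(1,1\,|\,T-2,T-1)$. Hence $(1,1\,|\,T-1,T)\in S$.

The conclusion of Lemma 6 is invariant under reflection and transposition, and $\delta(T,l)=0$. So the same argument shows that $S$ also contains
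$$(T-1,T-1\,|\,0,1),\qquad(T-1,T\,|\,1,1),\qquad(0,1\,|\,T-1,T-1).$$
By the observation and its transpose, no arrow is charged to $(T,T)$.

If all $2T-1$ columns of $(T,T)$ met $S$, then (Mon) would force $(0,1\,|\,T-1,T)\in S$. This conflicts with $(1,1\,|\,T-1,T)$. Hence $\mu(T,T)\le2T-2$, whereas $B(T,T)=2T+1$. ∎

**Lemma 9.** *If $\delta(T,T)=0$, then $\delta(l,l)+\delta(l,T)+\delta(T,l)>1$.*

*Proof.* The claim is immediate if both $\delta(l,T)$ and $\delta(T,l)$ are at least $1$. By transposition, we may assume $\delta(l,T)<1$. Since $T\ge3$, the set $S$ contains (9) and (10). We check the other two hypotheses of Lemma 7.

A horizontal arrow $(a,b\,|\,0,0)$ charged to $(l,T)$ has $2\le b\le T-1$. Put $a'=\max(a,0)\le T-2$. The arrow conflicts with $(a',T\,|\,0,T-a')\in S$. Reflection excludes charges at height $T$. So hypothesis 2 holds.

An arrow $(1,T-1\,|\,x,T)$ with $x\ge1$ conflicts with $(0,T-1\,|\,1,T)\in S$. Together with its reflection, this gives hypothesis 3.

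Apply Lemma 7. Since $(0,0\,|\,T-1,T)\in S$, we have $x_1\ne T-1$. This determines every $x_b$, so $S$ contains
$$(1,b\,|\,T-1-b,T)\qquad(1\le b\le T-1).\tag{11}$$
By the same argument, $S$ contains the reflections of these arrows.

A vertical arrow $(1,1\,|\,x,y)$ with $2\le y\le T-1$ conflicts with the arrow in (11) for which $T-1-b=\max(x,0)$. Together with its reflection, this shows that $(l,l)$ has no vertical outer charge. If $l\ne2$, then (5) gives $\mu(l,l)\le2l-1$. So $\delta(l,l)\ge2$, as required.

Now let $l=2$ and $T=4$. With no vertical outer charges, $\sum_{g\in H_2}v(2,g)\le2$. This is incompatible with (6), so $\delta(2,2)>0$. We are therefore done unless $\delta(4,2)<1$, which we now assume.

By (11) and its reflection, $S$ contains $12|14$ and $23|03$. The first conflicts with $(2,2\,|\,x,y)$ when $x\in\{1,2\}$ and $y\ge4$. The second conflicts with it when $y\in\{2,3\}$ and $x\le0$. Hence the only vertical arrows that can be charged to $(2,2)$ are $22|12$, $22|13$ and $22|23$.

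Since $\delta(4,2)<1$, the transposed argument leaves only the horizontal arrows $12|22$, $13|22$ and $23|22$.

These six arrows and the nine arrows of the block are covered by the following five sets:
$$\{12|12,\ 12|22,\ 13|22,\ 13|23\},\qquad\{13|12,\ 23|12,\ 23|22,\ 23|23\},$$
$$\{12|13,\ 13|13,\ 23|13\},\qquad\{22|12,\ 22|13\},\qquad\{12|23,\ 22|23\}.$$
Within each set, any two arrows conflict. Thus $\mu(2,2)\le5$ and $\delta(2,2)\ge2$. ∎

### 4.4 Proof of (8)

Let $l_1<\dots<l_r=m$ be the indices of the vertical hooks, so that $r=\lceil m/2\rceil\ge2$. Put
$$\varepsilon_i=\delta(l_i,l_i)+\delta(l_i,l_{i+1})+\delta(l_{i+1},l_i)\quad(i<r),\qquad \varepsilon_r=\delta(m,m).$$
If $l_1=2$, add to $\varepsilon_1$ all the terms $\delta(2,j)$ with $j\ge6$. No block is used twice. All the $\varepsilon_i$ are nonnegative, and only $\varepsilon_1$ can fail to be an integer.

The integers $\eta_i=\lceil\varepsilon_i\rceil$ have two properties.

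* If $i<r$ and $\eta_i=0$, then $\eta_{i+1}\ge3$. This is Lemma 8. The case $l_i=1$ cannot occur, because $\delta(1,1)\ge1$.
* If $\eta_r=0$, then $\eta_{r-1}\ge2$. This is Lemma 9.

Let each zero term take one unit from the neighbour specified above. A term that gives one unit was at least $2$, and a term that gives two units was at least $3$. Afterwards every term is at least $1$. Hence $\sum_i\eta_i\ge r$.

By (7), $\sum\delta(k,l)$ is an integer. Therefore
$$\sum_{k,l\ge1}\delta(k,l)\ \ge\ \Big\lceil\sum_i\varepsilon_i\Big\rceil=\sum_i\eta_i\ \ge\ r.$$
This proves (8), and with it Theorem 2. ∎

## 5. Proof of Theorem 3

Identify subgroups with subsets of $\{1,\dots,n\}$. Encode the arrow $(A,B)$ by the vector $\mathbf 1_A+\mathbf 1_B\in\{0,1,2\}^n$. Two distinct arrows conflict exactly when their vectors are comparable and have a common coordinate equal to $1$.

Let $N_n$ be the number of vectors with coordinate sum $n$. This is the central trinomial coefficient, which has the classical asymptotic $N_n\sim3^{n+1/2}/(2\sqrt{\pi n})$. By Theorem 1, $N_n-2^n\le\mathfrak c(G)\le N_n$ for $n\ge7$. Hence $\mathfrak c(G)\sim N_n$.

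Every subset of a conflict-free set is conflict-free, so $\log_2|\mathrm{Tr}(G)|\ge\mathfrak c(G)$.

For the upper bound, call a vector *typical* if it has more than $n/5$ ones and its coordinate sum is within $n/10$ of $n$. By Hoeffding's inequality, the number of atypical vectors is at most $3^ne^{-\Omega(n)}=o(N_n)$.

Two comparable typical vectors differ in at most $n/5$ coordinates, so they have a common coordinate equal to $1$. Every conflict-free set is therefore the union of an antichain in $\{0,1,2\}^n$ and a set of atypical vectors.

Noel, Scott and Sudakov [5, Theorem 1.7] proved that $\{0,1,2\}^n$ has $2^{(1+o(1))N_n}$ antichains. The bijection of Section 2 now gives $\log_2|\mathrm{Tr}(G)|\le(1+o(1))N_n$. ∎
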